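\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Dynkin's problem on $\sigma$-moderate solutions for general nonlinearities in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-negative solution of $\Delta u=\psi(u)$ is $\sigma$-moderate if it is an increasing limit of solutions that have harmonic majorants. Dynkin asked whether all solutions are $\sigma$-moderate, and this is known for powers in smooth domains. We use a martingale change of measure, and an estimate along its spine, to treat arbitrary convex $\psi$ in bounded Lipschitz or non-tangentially accessible domains. We prove that every solution with $\psi(u)/u=O(\mathrm{dist}(\cdot,\partial D)^{-2})$ is $\sigma$-moderate and is determined, among such solutions, by its fine trace. This covers all solutions when $\psi(u)=u^q$ with $q>1$, when $\psi(u)=e^u-1$, and whenever $\psi(u)/u^q$ is eventually positive and non-decreasing for some $q>1$. We also show that without a restriction the answer is negative, even in a ball and for a branching mechanism satisfying the Keller--Osserman condition.
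\end{abstract}

\section{Introduction}

\subsection{Previous results}

Let $D$ be a bounded domain in $\R^d$ and let $\psi$ be a non-negative convex function with $\psi(0)=0$. Consider the non-negative solutions of
\begin{equation}\label{eq}
\Delta u=\psi(u)\qquad\text{in }D.
\end{equation}
A solution is \emph{moderate} if it is bounded above by a harmonic function, and \emph{$\sigma$-moderate} if it is the limit of a non-decreasing sequence of moderate solutions. When $\psi$ is the branching mechanism of a critical super-Brownian motion, each positive harmonic function defines an additive martingale of the exit measures. The moderate solutions are the log-Laplace functionals of the limits of these martingales; see \cite{Dy02}.

Dynkin and Kuznetsov \cite{DK} introduced the fine trace of a solution. For a wide class of convex $\psi$ and for general domains, they showed that it classifies the $\sigma$-moderate solutions. The classification of all solutions therefore depends on the following question, which is raised in the Epilogue of \cite{Dy02}:
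\begin{center}
\emph{Is every solution of \eqref{eq} $\sigma$-moderate?}
\end{center}

For $\psi(u)=u^q$ in a smooth domain the answer is yes. The subcritical range $q<(d+1)/(d-1)$ is covered by Le Gall \cite{LG} (for $d=q=2$) and by Marcus and V\'eron \cite{MV98}. The case $q=2$ in every dimension is the subject of Mselati's memoir \cite{Ms}.Dynkin \cite{Dy04} extended it to $1<q\le2$. Marcus \cite{Ma}, building on \cite{MV07}, proved it for all $q>1$ in $C^2$ domains. In the supercritical range, these proofs depend on sharp estimates in terms of Bessel capacities on $\partial D$, which are specific to powers and to smooth boundaries.

In Lipschitz domains, the subcritical case is treated in \cite{MV11}. The work closest to ours is that of Ancona and Marcus \cite{AM}. For a class of nonlinearities in Lipschitz domains, they characterize the moderate solutions and find non-zero moderate solutions below arbitrary positive ones. To our knowledge, outside the subcritical range Dynkin's question has remained open for $u^q$ in Lipschitz domains, and for general $\psi$ even in a ball.

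In this paper we answer it by the change of measure method. Lyons, Pemantle and Peres \cite{LPP} devised this method for the Kesten--Stigum theorem, and it was carried over to superdiffusions in \cite{EK,LRS} and, for non-local branching, by Chen, Ren and Song \cite{CRS}. There one starts from a given additive martingale. After tilting by it, the process contains a spine, which moves as an $h$-transformed diffusion, and the limit of the martingale is non-degenerate when a certain sum along the spine is finite. We use this idea in the opposite direction. We start from an arbitrary solution $u$, and we construct harmonic functions $h$ for which the sum along the spine has a bounded mean. Each of them yields a moderate solution below $u$. No capacity is needed.

\subsection{Model: absorption in a non-tangentially accessible domain}

Let $d\ge2$, $\delta(x)=\mathrm{dist}(x,\partial D)$ and $R=\mathrm{diam}\,D$. We always assume that $D$ is a bounded non-tangentially accessible (NTA) domain \cite{JK}. That is, for some $M>1$:
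\begin{description}
\item{(D1)} any $x,y\in D$ are joined in $D$ by a curve of length at most $M|x-y|$, each point $z$ of which is within arc length $M\delta(z)$ of an end point;
\item{(D2)} for $\xi\in\partial D$ and $0<r\le R$, the set $B(\xi,r)\setminus D$ contains a ball of radius $r/M$.
\end{description}
Bounded Lipschitz domains and the von Koch snowflake are examples. We fix a point $o\in D$ and smooth domains $D_n\uparrow D$ with $\overline{D_n}\subset D_{n+1}$.

The function $\psi:[0,\infty)\to[0,\infty)$ is convex, with $\psi(0)=0$. Hence it is non-decreasing and locally Lipschitz, and
$$
v(s):=\psi(s)/s,\qquad v(0):=\psi'(0+),
$$
is non-decreasing. For a solution $u$ we put $V_u=v(u)$, so that $\Delta u=V_uu$. A solution is either identically zero or strictly positive.

Subsolutions and supersolutions of \eqref{eq} are non-negative continuous functions satisfying $\Delta s\ge\psi(s)$, respectively $\Delta s\le\psi(s)$, in the sense of distributions. We use the following standard facts. The Dirichlet problem with continuous data is solvable in regular domains, and the comparison principle holds. Maxima of subsolutions are subsolutions, and minima of supersolutions are supersolutions. Locally bounded families of solutions are precompact.

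For a solution $u$, let $u^*$ be the supremum of all moderate solutions $z\le u$.

\begin{lemma}\label{l:star}
If $s\le u$ is a subsolution with a harmonic majorant, then $s\le u^*$. Moreover, $u^*$ is a $\sigma$-moderate solution.
\end{lemma}

\begin{proof}
Let $h\ge s$ be harmonic, and let $z_n$ solve \eqref{eq} in $D_n$ with boundary values $u\wedge h$. Since $u\wedge h$ is a supersolution, $s\le z_{n+1}\le z_n\le u\wedge h$ in $D_n$. So $\lim_n z_n$ is a moderate solution between $s$ and $u$.

Taking for $s$ the maximum of two moderate solutions, we see that the moderate solutions below $u$ form an upward directed family. This family is locally equicontinuous, so its supremum is the limit of a non-decreasing sequence of its members.
\end{proof}

\section{Main results}

Our positive results concern solutions with the following property.

\begin{assumption}\label{a:hardy}
$\sup_{x\in D}\delta(x)^2V_u(x)<\infty$.
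\end{assumption}

\begin{thm}\label{t:main}
Let $D$ be a bounded NTA domain and let $\psi\ge0$ be convex with $\psi(0)=0$. Every solution of \eqref{eq} that satisfies Assumption \ref{a:hardy} is $\sigma$-moderate.
\end{thm}

\begin{corollary}\label{c:main}
Suppose in addition that, for some $q>1$ and $s_0>0$,
\begin{equation}\label{growth}
\psi(s)/s^q\ \text{ is positive and non-decreasing on }[s_0,\infty).
\end{equation}
Then every solution of \eqref{eq} satisfies Assumption \ref{a:hardy} and is $\sigma$-moderate.
\end{corollary}

Condition \eqref{growth} holds for all powers $s^q$ with $q>1$, and for every convex $\psi$ that is regularly varying at infinity with index greater than $1$. It also holds for $e^s-1$ and $\sinh s$, since no doubling condition is imposed.

We next define the trace. Let $u>0$ satisfy Assumption \ref{a:hardy}. By Theorem \ref{t:ancona} below,
$$
u=\int_{\partial D}K_{V_u}(\cdot,\xi)\,\nu_u(d\xi)
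$$
for a unique finite measure $\nu_u$, where $K_V$ is the Martin kernel of $\Delta-V$ normalized at $o$. Let $(X,\Pi^\xi_x)$ be Brownian motion from $x$ conditioned to leave $D$ at $\xi$, with lifetime $\zeta$. Put
$$
\varphi_u(\xi)=\Pi_o^\xi\Big[\exp\Big(-\int_0^\zeta V_u(X_t)dt\Big)\Big],\qquad
\Sg(u)=\{\xi\in\partial D:\varphi_u(\xi)=0\}.
$$
Let $\mu_u=\varphi_u^{-1}\nu_u$ on $\partial D\setminus\Sg(u)$. We call $(\Sg(u),\mu_u)$ the \emph{fine trace} of $u$. It is a version of the trace of \cite{DK}, where the singular set is defined with $\psi'(u)$ in place of $V_u$. The two singular sets agree if $\psi(2s)\le C\psi(s)$.

\begin{thm}\label{t:trace}
Let $u_1,u_2$ be positive solutions satisfying Assumption \ref{a:hardy}. Then $u_1\le u_2$ if and only if
$$
\Sg(u_1)\subset\Sg(u_2)\qquad\text{and}\qquad \mu_{u_1}\le\mu_{u_2}\ \text{ on }\partial D\setminus\Sg(u_2).
$$
In particular, under \eqref{growth} every positive solution is determined by its fine trace.
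\end{thm}

Our last result shows that Assumption \ref{a:hardy} cannot be removed from Theorem \ref{t:main}, so that Dynkin's question has a negative answer for general $\psi$.

\begin{thm}\label{t:counter}
Let $D$ be a ball of radius $1$ in $\R^4$. There is a branching mechanism
$$
\psi(s)=\int_0^1(e^{-sr}-1+sr)\,n(dr),\qquad \int_0^1r^2n(dr)<\infty,
$$
which satisfies the Keller--Osserman condition
\begin{equation}\label{KO}
\int_1^\infty\Big(\int_0^s\psi(t)dt\Big)^{-1/2}ds<\infty,
\end{equation}
and for which \eqref{eq} has a positive solution $u$ with $u^*=0$.
\end{thm}

A related phenomenon for isolated interior singularities was observed by V\'azquez and V\'eron \cite{VV}. We do not decide Dynkin's question for each individual $\psi$ that fails \eqref{growth}, nor for domains that are not NTA.

The proof of Theorem \ref{t:main} combines the spine method with three ideas from earlier work. Treating $u$ as a harmonic function of $\Delta-V_u$, and applying Ancona's theory to this operator, is the approach of \cite{Ma,AM}. Our choice of $h$ is modelled on Lyons' comparison of survival probability and capacity on trees \cite{Ly}. The convex combination in Proposition \ref{p:const} comes from the uniqueness proofs of Marcus and V\'eron \cite{MV98}. The new ingredient is a bound along the spine that is uniform over all boundary points and scales (Lemma \ref{l:sum} and Proposition \ref{p:local}). It gives $u^*\ge cu$ for some $c>0$.

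Section \ref{s:green} collects Green function estimates and verifies Assumption \ref{a:hardy} under \eqref{growth}. Section \ref{s:spine} develops the change of measure. Theorems \ref{t:main} and \ref{t:trace} are proved in Section \ref{s:proof}, and Theorem \ref{t:counter} in Section \ref{s:counter}.

\section{Green function estimates}\label{s:green}

Let $\cV$ be the class of locally H\"older continuous $V\ge0$ on $D$ with $\sup\delta^2V<\infty$. A function $H$ is \emph{$V$-harmonic} if $\Delta H=VH$. Let $G_V$ be the Dirichlet Green function of $-\Delta+V$ in $D$. We omit the subscript when $V=0$. Constants $c,C$, and those implicit in $\asymp$, may depend on $D$, on $o$ and on the potentials involved. They never depend on points, radii or boundary measures.

Let $k$ be the quasi-hyperbolic metric of $D$, with length element $|dx|/\delta(x)$. By \cite{GO}, its geodesics satisfy (D1) after enlarging $M$, and
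$$
k(x,y)\le C\log\Big(1+\frac{|x-y|}{\delta(x)\wedge\delta(y)}\Big).
$$
By \cite{BHK}, $(D,k)$ is Gromov hyperbolic with boundary $\partial D$. By \cite{An86}, (D2) implies Hardy's inequality
\begin{equation}\label{hardy}
\int_Df^2\delta^{-2}dx\le C\int_D|\nabla f|^2dx,\qquad f\in H^1_0(D).
\end{equation}
Thus, for $V\in\cV$, the operator $\delta^2(\Delta-V)$ is weakly coercive on $(D,k)$, and Ancona's theorem (\cite{An87}, \cite[Chapter V]{An90}) takes the following form.

\begin{thm}[Ancona]\label{t:ancona}
Let $V\in\cV$. If $z$ lies on a $k$-geodesic from $x$ to $y$ and $k(x,z)\wedge k(z,y)\ge1$, then
$$
G_V(x,y)\asymp\delta(z)^{d-2}G_V(x,z)G_V(z,y).
$$
The Martin compactification for $\Delta-V$ is $\overline D$, and every kernel
$$
K_V(x,\xi)=\lim_{y\to\xi}G_V(x,y)/G_V(o,y),\qquad\xi\in\partial D,
$$
is minimal. Each non-negative $V$-harmonic function equals $K_V\nu:=\int K_V(\cdot,\xi)\nu(d\xi)$ for a unique finite measure $\nu$ on $\partial D$.
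\end{thm}

For $\xi\in\partial D$ and $0<r\le R$, write $S(\xi,r)=\{\eta\in\partial D:|\eta-\xi|\le r\}$. Using (D1), and enlarging $M$ again, fix $A_r(\xi)\in D$ with
$$
|A_r(\xi)-\xi|\le r,\qquad \delta(A_r(\xi))\ge r/M .
$$
For $y\in D$, let $B_y$ be the closed ball with centre $y$ and radius $\delta(y)/2$. Define
$$
p_V(x,y)=1\wedge\big(\delta(y)^{d-2}G_V(x,y)\big).
$$

Positive $V$-harmonic functions satisfy Harnack's inequality on sets of bounded $k$-diameter. Together with local estimates of $G_V$, this shows that $p_V(x,y)\asymp1$ when $k(x,y)$ is bounded. It also shows that $p_V$ changes by a bounded factor when either argument moves a bounded $k$-distance. We use these two facts freely. Comparison with the Green function of $\R^d$, or of the exterior of a disc given by (D2) if $d=2$, yields
\begin{equation}\label{green-loc}
G_V(x,y)\asymp\delta(y)^{2-d}p_V(x,y)\quad(x\notin \mathrm{int}\,B_y),\qquad
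\int_{B_y}G(y,x)dx\le C\delta(y)^2 .
\end{equation}
Let $\omega$ be the harmonic measure of $D$ seen from $o$.

\begin{lemma}\label{l:kernel}
Let $V\in\cV$, $\xi\in\partial D$, $0<r\le R$, $A=A_r(\xi)$ and $L\ge1$. The constants in {\rm(i)} and {\rm(ii)} may depend on $L$.
\begin{description}
\item{\rm(i)} If $|y-\xi|\le Lr$ and $|x-y|\vee\delta(x)\ge r/L$, then
$$
p_V(x,y)\asymp p_V(x,A)p_V(A,y),\qquad p_V(y,x)\asymp p_V(y,A)p_V(A,x).
$$
\item{\rm(ii)} If $\eta\in S(\xi,Lr)$ and $|x-\eta|\ge r/L$, then $K_V(x,\eta)\asymp p_V(x,A)/p_V(o,A)$.
\item{\rm(iii)} There is $\alpha=\alpha(D)>0$ such that $p_V(x,A)\le p(x,A)\le C(\delta(x)/r)^\alpha$ for all $x\in D$. Also $p(o,A)\le C\omega(S(\xi,r))$.
\item{\rm(iv)} $\int_Dp(x,A)^2\delta(x)^{-2}dx\le Cr^{d-2}$.
\end{description}
\end{lemma}

\begin{proof}
(i) If $|x-y|<r/L$, then $\delta(x)\ge r/L$, so $k(x,A)\le C$ and the claim is immediate. Otherwise a geodesic from $y$ to $x$ contains a point $z$ with $|z-y|=r/(2L)$. By (D1), $\delta(z)\ge r/(2LM)$, and so $k(z,A)\le C$. Now apply Theorem \ref{t:ancona}. If $z$ is within $k$-distance $1$ of $x$ or $y$, the claim is again immediate.

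(ii) Since $\delta(o)\ge cr$, part (i) applies to both pairs $(x,y)$ and $(o,y)$ when $y$ is close to $\eta$. Divide and let $y\to\eta$.

(iii) We have $G_V\le G$. The other two bounds are the boundary H\"older estimate and the comparison of Green function and harmonic measure in NTA domains \cite[Section 4]{JK}.

(iv) The truncated Green function $p(\cdot,A)$ belongs to $H^1_0(D)$ and has Dirichlet integral $\delta(A)^{d-2}$. Apply \eqref{hardy}.
\end{proof}

The following Keller--Osserman estimate reduces Corollary \ref{c:main} to Theorem \ref{t:main}.

\begin{lemma}\label{l:KO}
Under \eqref{growth}, every solution satisfies Assumption \ref{a:hardy}.
\end{lemma}

\begin{proof}
The radial solution $w$ of $\Delta w=w^q$ with $w(0)=1$ is increasing in the radius and blows up at a finite radius $\rho_0$ \cite{Ke,Os}. Let $s_0\le s<u(x)$, and put $\bar u(y)=s\,w(\sqrt{v(s)}\,|y-x|)$. Then $\bar u\ge s$, so
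$$
\Delta\bar u=\psi(s)(\bar u/s)^q\le\psi(\bar u).
$$
If $\rho_0/\sqrt{v(s)}<\delta(x)$, comparison gives $u(x)\le\bar u(x)=s$, which is false. Hence $v(s)\le\rho_0^2\delta(x)^{-2}$. Letting $s\uparrow u(x)$, we get $V_u\le v(s_0)\vee\rho_0^2\delta^{-2}$.
\end{proof}

\section{Change of measure and the spine}\label{s:spine}

Let $(X,\Pi_x)$ be Brownian motion with generator $\Delta$. Let $\tau_n$ be its exit time from $D_n$, and $\zeta=\lim_n\tau_n$. In this section $V,W\ge0$ are locally H\"older continuous, and we abbreviate $\int_0^tV(X_r)dr$ to $\int_0^tV$. For a positive $V$-harmonic function $H$, define $\Pi^H_x$ by
\begin{equation}\label{tilt}
\frac{d\Pi^H_x}{d\Pi_x}\Big|_{\mathcal F_{\tau_n}}=\frac{H(X_{\tau_n})}{H(x)}\exp\Big(-\int_0^{\tau_n}V\Big).
\end{equation}
We call $(X,\Pi^H_x)$ the \emph{$H$-spine}. If $\psi$ is a branching mechanism and $H$ is harmonic, this is the motion of the immortal particle after the superprocess is tilted by the additive martingale of $H$. We need only this particle and its additive functionals, so $\psi$ does not have to be a branching mechanism.

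We recall four standard properties of such transforms; see \cite{Do,Pi}. Limits along the spine are taken as $t\uparrow\zeta$ unless stated otherwise.
\begin{description}
\item{(S1)} If $s\ge0$ is continuous and $\Delta s\le Ws$, then
$$
(s/H)(X_t)\exp\Big(-\int_0^t(W-V)\Big)
$$
is a $\Pi^H_x$-supermartingale up to each $\tau_n$. So it converges, and the mean of its limit is at most $s(x)/H(x)$. If $\Delta s\ge Ws$, it is a submartingale up to each $\tau_n$. If $\Delta s=Ws$, the finite variation part of $(s/H)(X_t)$ is $\int_0^t(W-V)s/H$.
\item{(S2)} $\displaystyle\Pi_x^H\Big[\int_0^\zeta W\Big]=\frac1{H(x)}\int_DG_V(x,y)W(y)H(y)dy$.
\item{(S3)} Let $W\ge V$ and $J=\int_0^\zeta(W-V)$, and let $Z\ge0$ be a bounded shift-invariant random variable. Then $s(x)=H(x)\Pi^H_x[e^{-J}Z]$ is $W$-harmonic. Moreover, $(s/H)(X_{\tau_n})\to Z$ a.s.\ on $\{J<\infty\}$. This follows from the Markov property and the martingale convergence theorem.
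\item{(S4)} Let $V\in\cV$, and write $\Pi_x^{V,\xi}$ for the law of the $K_V(\cdot,\xi)$-spine, so that $\Pi_x^\xi=\Pi_x^{0,\xi}$. Under this law $X_t\to\xi$, and invariant events are trivial. If $H=K_V\nu$, then
$$
H(x)\Pi_x^H=\int K_V(x,\xi)\,\Pi_x^{V,\xi}\,\nu(d\xi).
$$
\end{description}

The first two lemmas relate moderate solutions to finiteness of an integral along the spine. They play the role of the two halves of an $L\log L$ criterion.

\begin{lemma}\label{l:suff}
Let $u$ be a positive solution and $h$ a positive harmonic function. Suppose that $\limsup(u/h)(X_t)\ge1$, $\Pi^h_x$-a.s.\ for every $x$. Then
$$
u^*(x)\ge h(x)\exp\Big(-\frac1{h(x)}\int_DG(x,y)h(y)\,v(u\wedge h)(y)dy\Big).
$$
\end{lemma}

\begin{proof}
Put $w=u\wedge h$, $W=v(w)$ and $J=\int_0^\zeta W$, and let $s=h\,\Pi^h_\cdot[e^{-J}]$. Since $\Delta w\le Ww$, the process $(w/h)(X_t)\exp(-\int_0^tW)$ converges by (S1). On $\{J=\infty\}$ its limit is $0$. On $\{J<\infty\}$, the ratio $(w/h)(X_t)$ itself converges, and its limit is $1$ by hypothesis. So the limit of the process is $e^{-J}$, and (S1) gives $s\le w$.

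By (S3), $\Delta s=Ws\ge v(s)s$. Hence $s\le u^*$ by Lemma \ref{l:star}. Now use Jensen's inequality and (S2).
\end{proof}

\begin{lemma}\label{l:nec}
Let $z$ be a positive moderate solution with least harmonic majorant $h$. Then, $\Pi^h_x$-a.s., $(z/h)(X_t)\to1$ and $\int_0^\zeta V_z<\infty$. Moreover, $z=h\,\Pi^h_\cdot[\exp(-\int_0^\zeta V_z)]$.
\end{lemma}

\begin{proof}
The process $(z/h)(X_t)$ is a submartingale bounded by $1$. Its mean at time $\tau_n$ is $\Pi_x[z(X_{\tau_n})]/h(x)$, which tends to $1$. So it converges to $1$, and its increasing part $\int_0^\zeta V_zz/h$ is finite. The last claim follows because $(z/h)(X_t)\exp(-\int_0^tV_z)$ is a bounded martingale.
\end{proof}

Next we show that the spine passes close to the points $A_r(\xi)$.

\begin{lemma}\label{l:hit}
Let $V\in\cV$, $\xi\in\partial D$, $0<r\le|x-\xi|$ and $y=A_r(\xi)$. Then $\Pi_x^{V,\xi}(X\text{ hits }B_y)\ge c$. Consequently, for any sequence $r_n\to0$, the spine a.s.\ hits infinitely many of the balls $B_{A_{r_n}(\xi)}$.
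\end{lemma}

\begin{proof}
We may assume $x\notin B_y$. Let $T$ be the hitting time of $B_y$, and let $e(x)=\Pi_x[\exp(-\int_0^TV);T<\zeta]$. The strong Markov property and \eqref{green-loc} give $G_V(x,y)\le C\delta(y)^{2-d}e(x)$, so $e(x)\ge c\,p_V(x,y)$. By \eqref{tilt}, Harnack's inequality and Lemma \ref{l:kernel}(ii),
$$
\Pi_x^{V,\xi}(T<\zeta)\ge c\,\frac{K_V(y,\xi)\,p_V(x,y)}{K_V(x,\xi)}\ge c .
$$
By Fatou's lemma, infinitely many of the balls are hit with probability at least $c$. This event is invariant, so its probability is $1$.
\end{proof}

The last lemma of this section converts bounds at the points $A_r(\xi)$ into bounds along the spine.

\begin{lemma}\label{l:fatou}
Let $V,W\in\cV$, let $H=K_V\nu$ with $\nu\neq0$, and let $s$ be a positive $W$-harmonic function. Let $\gamma>0$. Suppose that, for $\nu$-a.e.\ $\xi$ and all sufficiently small $r$,
$$
s(A_r(\xi))\ge\gamma\,\frac{\nu(S(\xi,r))}{p_V(o,A_r(\xi))}.
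$$
Then $\limsup(s/H)(X_t)\ge c\gamma$, $\Pi^H_x$-a.s.\ for every $x$.
\end{lemma}

\begin{proof}
Fix $\xi$, and put
$$
r_j=2^{-j}R,\qquad y_j=A_{r_j}(\xi),\qquad b_j=\nu(S(\xi,r_j))/p_V(o,y_j).
$$
Split $\partial D$ into $S(\xi,r_n)$ and the sets $S(\xi,r_j)\setminus S(\xi,r_{j+1})$, $j<n$. For $\eta$ in the $j$th set we have $|y_n-\eta|\ge cr_j$. So Lemma \ref{l:kernel}(ii) and (iii) give
\begin{equation}\label{record}
H(y_n)\le C\sum_{j\le n}2^{-\alpha(n-j)}b_j .
\end{equation}

By Lemma \ref{l:kernel}(iii), $b_j\ge c\,\nu(S(\xi,r_j))/\omega(S(\xi,r_j))$. By Besicovitch's differentiation theorem, $\liminf_j b_j>0$ for $\nu$-a.e.\ $\xi$. For such $\xi$, the sequence $2^{\alpha j/2}b_j$ tends to infinity, so it attains its running maximum at infinitely many indices $n$. At these indices \eqref{record} gives $H(y_n)\le Cb_n$.

By the hypothesis and Harnack's inequality, $s/H\ge c\gamma$ on $B_{y_n}$ for infinitely many $n$. Lemma \ref{l:hit} and (S4) complete the proof.
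\end{proof}

\section{$\sigma$-moderate solutions and their traces}\label{s:proof}

Until the proof of Theorem \ref{t:main} is complete, $u$ is a positive solution satisfying Assumption \ref{a:hardy}. We write $V=V_u$ and $u=K_V\nu$, and define
$$
\Phi(x,y)=p_V(x,y)/p(x,y)\in(0,1].
$$
Lemma \ref{l:kernel}(i) holds with $\Phi$ in place of $p_V$.

We begin with the sum along a ray. Roughly, $\Phi$ measures how much the potential $V$ has discounted a path. The lemma says that, once $u$ is discounted by this factor, the total absorption is bounded.

\begin{lemma}\label{l:sum}
There are $\theta>0$ and $C<\infty$ with the following property. Let $\xi\in\partial D$ and $0<\rho\le R$, and put $r_j=2^{-j}\rho$, $y_j=A_{r_j}(\xi)$ and $\Phi_j=\Phi(y_0,y_j)$. Then
$$
\sum_{j\ge0}r_j^2\,v\big(\theta\,\Phi_j\,u(y_j)\big)\le C .
$$
\end{lemma}

\begin{proof}
By Harnack's inequality there is $\Lambda\ge2$, independent of $\xi,\rho$ and $j$, such that
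$$
u(y_j)\le\Lambda\inf_{B_{y_j}}u,\qquad u(y_{j+1})\le\Lambda u(y_j).
$$
Put $\theta=1/\Lambda$ and $a_j=r_j^2v(\theta u(y_j))$. Then $V\ge a_jr_j^{-2}$ on $B_{y_j}$.

Fix $i\ge0$. We have
$$
\frac1{K(y_i,\xi)}\int_DG_V(y_i,x)V(x)K(x,\xi)dx
=\Pi^\xi_{y_i}\Big[\int_0^\zeta V(X_t)e^{-\int_0^tV}dt\Big]\le1 .
$$
For $j\ge i$ and $x\in B_{y_j}$, we have $G_V(y_i,x)\ge c\,r_j^{2-d}p_V(y_i,y_j)$. By Lemma \ref{l:kernel}(ii), also $K(x,\xi)\ge cK(y_i,\xi)/p(y_i,y_j)$. The balls $B_{y_j}$ have bounded overlap, so
$$
\sum_{j\ge i}a_j\Phi(y_i,y_j)\le C.
$$
By Lemma \ref{l:kernel}(i),
\begin{equation}\label{mult}
\Phi_j\le C\,\Phi_i\,\Phi(y_i,y_j)\le C\,\Phi_i,\qquad j\ge i .
\end{equation}
Therefore $t_i:=\sum_{j\ge i}a_j\Phi_j\le C\Phi_i$.

Choose $\kappa\in(0,1]$ with $\Lambda^\kappa=2$. Omitting the terms with $t_i=0$, for which $a_i=0$, we obtain
\begin{equation}\label{kappa}
\sum_ia_i\Phi_i^\kappa=\sum_i(t_i-t_{i+1})\Phi_i^{\kappa-1}
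\le C\sum_i(t_i-t_{i+1})t_i^{\kappa-1}\le C\int_0^{t_0}t^{\kappa-1}dt\le C .
\end{equation}

Given $j$, let $n$ be the largest integer in $[0,j]$ with $\Lambda^n\Phi_j\le1$, and put $i=j-n$. Then $\Phi_ju(y_j)\le\Lambda^{-n}u(y_j)\le u(y_i)$, so
$$
r_j^2\,v(\theta\Phi_ju(y_j))\le4^{-n}a_i .
$$
If $i>0$, then $\Lambda^{-n-1}<\Phi_j\le C\Phi_i$ by \eqref{mult}, and hence $2^{-n}\le C\Phi_i^\kappa$. This also holds if $i=0$, since $\Phi_0=1$. Thus the $j$th term is at most $C2^{-n}a_i\Phi_i^\kappa$. The map $j\mapsto(i,n)$ is injective, so the lemma follows from \eqref{kappa}.
\end{proof}

\begin{proposition}\label{p:local}
For all $\xi_*\in\partial D$ and $0<r\le R/4$,
$$
u^*(A_r(\xi_*))\ge c\,\frac{\nu(S(\xi_*,r))}{p_V(o,A_r(\xi_*))}.
$$
\end{proposition}

\begin{proof}
Write $y_*=A_r(\xi_*)$ and $S_*=S(\xi_*,r)$. We may assume $\nu(S_*)>0$. Define
$$
m=\frac{\nu|_{S_*}}{\Phi(o,y_*)},\qquad h=\eps Km .
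$$
The number $\eps>0$ will be chosen small, independently of $\xi_*$ and $r$. In Steps 1--3, the constants do not depend on $\eps$. By Lemma \ref{l:kernel}(ii),
\begin{equation}\label{hstar}
h(y_*)\asymp\eps\,\frac{m(S_*)}{p(o,y_*)}=\eps\,\frac{\nu(S_*)}{p_V(o,y_*)} .
\end{equation}
By Lemma \ref{l:suff}, it suffices to check the hypothesis of that lemma and to prove
\begin{equation}\label{goal}
\int_DG(y_*,x)h(x)\,v(u\wedge h)(x)dx\le Ch(y_*).
\end{equation}

\medskip
\emph{Step 1: $u$ dominates $h$ along the spine.}
Let $\xi\in S_*$, $0<\rho\le4r$ and $y=A_\rho(\xi)$. Lemma \ref{l:kernel}(ii) gives $u(y)\ge c\,\nu(S(\xi,2\rho))/p_V(o,y)$. Since $k(y_*,A_{4r}(\xi))\le C$, Lemma \ref{l:kernel}(i) then gives
\begin{equation}\label{discount}
\frac{m(S(\xi,2\rho))}{p(o,y)}\le C\,\frac{\Phi(o,y)}{\Phi(o,y_*)}\,u(y)\le C\,\Phi(A_{4r}(\xi),y)\,u(y).
\end{equation}
The right side is at most $Cu(y)$. So Lemma \ref{l:fatou} applies to the potential $0$, the measure $\eps m$ and the function $s=u$, with $\gamma=1/(C\eps)$. If $\eps$ is small, we get $\limsup(u/h)(X_t)\ge1$, $\Pi^h_x$-a.s.\ for all $x$.

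\medskip
\emph{Step 2: the integral far from $\xi_*$.}
Let $T=D\cap B(\xi_*,2r)$. For $x\in D\setminus T$, Lemma \ref{l:kernel}(ii) and \eqref{green-loc} give
$$
h(x)\le Ch(y_*)p(x,y_*),\qquad G(y_*,x)\le Cr^{2-d}p(x,y_*).
$$
Also $v(u\wedge h)\le V\le C\delta^{-2}$. By Lemma \ref{l:kernel}(iv), the contribution of $D\setminus T$ to \eqref{goal} is at most $Ch(y_*)$.

\medskip
\emph{Step 3: the integral near $\xi_*$.}
On $T$ we use $h\,v(u\wedge h)\le\psi(h)$. For $j\ge0$, put $r_j=2^{2-j}r$ and let $N_j$ be a maximal $r_j$-separated subset of $S_*$. For $\eta\in N_j$, define
$$
y_{j\eta}=A_{r_j}(\eta),\qquad T_{j\eta}=D\cap B(\eta,2r_j),\qquad
\beta_{j\eta}=\frac{m(S(\eta,r_j))}{p(o,y_{j\eta})}.
$$
For fixed $j$, the sets $S(\eta,r_j)$ cover $S_*$, and the balls $B(\eta,2r_j)$ have bounded overlap.

Let $x\in T$ and $\xi\in S_*$. Choose $j$ with $r_{j+1}\le|x-\xi|<r_j$, and then $\eta\in N_j$ with $\xi\in S(\eta,r_j)$. Then $x\in T_{j\eta}$, and $K(x,\xi)\le Cp(x,y_{j\eta})/p(o,y_{j\eta})$ by Lemma \ref{l:kernel}(ii). Therefore
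$$
h(x)\le C\eps\sum_{j,\eta}w_{j\eta}(x)\beta_{j\eta},\qquad
w_{j\eta}(x):=1_{T_{j\eta}}(x)\,p(x,y_{j\eta}).
$$
By Lemma \ref{l:kernel}(iii),
$$
\sum_{j,\eta}w_{j\eta}(x)\le C\sum_{j:\,2r_j>\delta(x)}(\delta(x)/r_j)^\alpha\le C .
$$
Since $\psi$ is convex and $\psi(0)=0$, Jensen's inequality gives a constant $C_1$ such that
\begin{equation}\label{jensen}
\psi(h(x))\le C\sum_{j,\eta}1_{T_{j\eta}}(x)\,\psi(C_1\eps\beta_{j\eta}),\qquad x\in T .
\end{equation}

We next claim that
\begin{equation}\label{box}
\int_{T_{j\eta}}G(y_*,x)dx\le Cr_j^2\,p(y_*,y_{j\eta}).
\end{equation}
If $8r_j>\delta(y_*)$, then $r_j\asymp r$ and $p(y_*,y_{j\eta})\asymp1$, so \eqref{box} follows from \eqref{green-loc}. Otherwise, for $x\in T_{j\eta}$, Lemma \ref{l:kernel}(i) and \eqref{green-loc} give
$$
G(y_*,x)\asymp r^{2-d}p(x,y_*)\le Cr^{2-d}p(y_{j\eta},y_*)\asymp G(y_*,y_{j\eta})\asymp r_j^{2-d}p(y_*,y_{j\eta}).
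$$
Since $T_{j\eta}$ has volume at most $Cr_j^d$, \eqref{box} follows.

By Lemma \ref{l:kernel}(i), $p(y_*,y_{j\eta})\beta_{j\eta}\asymp m(S(\eta,r_j))/p(o,y_*)$. Combining this with \eqref{jensen} and \eqref{box}, we obtain
\begin{equation}\label{spinesum}
\int_TG(y_*,x)\psi(h(x))dx\le\frac{C\eps}{p(o,y_*)}\int_{S_*}
\sum_{j\ge0}\ \sum_{\eta\in N_j\cap S(\xi,r_j)}r_j^2\,v(C_1\eps\beta_{j\eta})\;m(d\xi).
\end{equation}

Fix $\xi\in S_*$, and take $y_j$ and $\Phi_j$ as in Lemma \ref{l:sum} with $\rho=4r$. For each $j$, the inner sum in \eqref{spinesum} has a bounded number of terms. In each of them, $S(\eta,r_j)\subset S(\xi,2r_j)$ and $k(y_{j\eta},y_j)\le C$. So \eqref{discount} gives $\beta_{j\eta}\le C_2\Phi_ju(y_j)$ for a constant $C_2$.

Now fix $\eps$ so small that Step 1 applies and $C_1C_2\eps\le\theta$. By Lemma \ref{l:sum}, the integrand on the right of \eqref{spinesum} is bounded by a constant. In view of \eqref{hstar}, this proves \eqref{goal}.
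\end{proof}

The next proposition removes a multiplicative constant. Its proof uses neither Assumption \ref{a:hardy} nor the geometry of $D$.

\begin{proposition}\label{p:const}
If $u^*\ge c_0u$ for some $c_0\in(0,1]$, then $u^*=u$.
\end{proposition}

\begin{proof}
Put $\eps=c_0/2$ and $w=u^*-\eps(u-u^*)$, so that $w\ge\eps u$. Since $u^*=(w+\eps u)/(1+\eps)$, convexity gives
$$
\Delta w=(1+\eps)\psi(u^*)-\eps\psi(u)\le\psi(w).
$$
We will show that $z\le w$ for every positive moderate solution $z\le u$. This gives $u^*\le w$, which means $u\le u^*$.

We work under $\Pi^z_x$. By Kato's inequality and the monotonicity of $v$, $\Delta(z-w)^+\ge V_z(z-w)^+$. So $(1-w/z)^+(X_t)$ is a bounded submartingale, and it converges a.s. It suffices to show that its limit is $0$, that is,
\begin{equation}\label{limsupw}
\limsup(w/z)(X_t)\ge1\qquad\text{a.s.}
\end{equation}
Let
$$
\Gamma_t=(u/z)(X_t)\ge1,\qquad Z=\limsup\Gamma_t,\qquad J=\int_0^\zeta(V_u-V_z).
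$$
On $\{Z=\infty\}$, \eqref{limsupw} follows from $w\ge\eps u$.

By (S1), $\Gamma$ is a continuous local submartingale, and its increasing part is at least $\int_0^t(V_u-V_z)$. Stop it when it first reaches a level $N$, and let $N\to\infty$. This shows that, a.s.\ on $\{Z<\infty\}$, we have $J<\infty$ and $\Gamma_t\to Z$. Define
$$
s_N(x)=z(x)\,\Pi^z_x\big[e^{-J}Z\,1_{\{Z\le N\}}\big].
$$
Then $s_N\le Nz$, so $s_N$ has a harmonic majorant. By (S1), $s_N\le u$. By (S3), $\Delta s_N=V_us_N\ge\psi(s_N)$. Hence $s_N\le u^*\le u$ by Lemma \ref{l:star}.

By (S3) again, $(s_N/z)(X_{\tau_n})\to Z$ on $\{Z\le N\}$. So, on $\{Z<\infty\}$, both $u^*/z$ and $u/z$ tend to $Z$ along the times $\tau_n$. The same is then true of $w/z$. Since $Z\ge1$, \eqref{limsupw} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
We may assume $u>0$. By Proposition \ref{p:local}, $u^*$ is not identically zero. So it is a positive $V_{u^*}$-harmonic function, and $V_{u^*}\in\cV$ because $V_{u^*}\le V$. Proposition \ref{p:local} and Lemma \ref{l:fatou}, with $H=u$ and $s=u^*$, give a constant $c_0>0$ such that
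$$
\limsup(u^*/u)(X_t)\ge c_0\qquad\Pi_x^u\text{-a.s., for every }x\in D .
$$
Since $\Delta u^*\le Vu^*$, the process $(u^*/u)(X_t)$ is a $\Pi_x^u$-supermartingale. By (S1), $u^*(x)/u(x)\ge c_0$ for every $x$. Proposition \ref{p:const} gives $u=u^*$, and $u^*$ is $\sigma$-moderate by Lemma \ref{l:star}.
\end{proof}

Corollary \ref{c:main} now follows from Lemma \ref{l:KO}.

\begin{proof}[\bf Proof of Theorem \ref{t:trace}]
Write $V_i,\nu_i,\varphi_i,\mu_i$ for the objects attached to $u_i$. For $\xi\in\partial D$, the function
$$
f=K(\cdot,\xi)\,\Pi^\xi_\cdot\Big[\exp\Big(-\int_0^\zeta V_i\Big)\Big]
$$
is $V_i$-harmonic by (S3), and $f(o)=\varphi_i(\xi)$. If $f\ne0$, then $\Pi_o^f$ is absolutely continuous with respect to $\Pi_o^\xi$, so the $f$-spine converges to $\xi$. By (S4), $f=\varphi_i(\xi)K_{V_i}(\cdot,\xi)$. Hence, for a non-zero finite measure $\mu$ and $h=K\mu$,
$$
T_i\mu:=h\,\Pi^h_\cdot\Big[\exp\Big(-\int_0^\zeta V_i\Big)\Big]=K_{V_i}(\varphi_i\mu).
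$$
By uniqueness of the Martin representation,
\begin{equation}\label{T}
T_i\mu\le u_i\iff\varphi_i\mu\le\nu_i\iff\mu\le\mu_i\ \text{ on }\partial D\setminus\Sg(u_i).
\end{equation}

Suppose first that $u_1\le u_2$. Then $V_1\le V_2$, so $\Sg(u_1)\subset\Sg(u_2)$. Let $\mu$ be the restriction of $\mu_1$ to $\{\varphi_1\ge1/N\}$. It is a finite measure, and $T_2\mu\le T_1\mu\le u_1\le u_2$. Apply \eqref{T} and let $N\to\infty$. This gives $\mu_1\le\mu_2$ off $\Sg(u_2)$.

Conversely, suppose that the traces are ordered. By Theorem \ref{t:main}, it suffices to show that $z\le u_2$ for every positive moderate solution $z\le u_1$. Let $h=K\mu$ be the least harmonic majorant of $z$. Since $V_z\le V_1$, Lemma \ref{l:nec} gives $T_1\mu\le z\le u_1$. By \eqref{T} and the ordering of the traces, $T_2\mu\le u_2$.

The function $(z-u_2)^+$ is subharmonic, so $((z-u_2)^+/h)(X_t)$ is a bounded $\Pi_x^h$-submartingale. On $\{\int_0^\zeta V_2<\infty\}$, (S3) gives $(T_2\mu/h)(X_{\tau_n})\to1$, so the limit of this submartingale is $0$. On $\{\int_0^\zeta V_2=\infty\}$, recall that $\int_0^\zeta V_z<\infty$ by Lemma \ref{l:nec}. So $u_2(X_t)>z(X_t)$ at times arbitrarily close to $\zeta$, and the limit is again $0$. Hence $z\le u_2$.
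\end{proof}

\section{A solution that is not $\sigma$-moderate}\label{s:counter}

In this section we prove Theorem \ref{t:counter}. Let $e_4=(0,0,0,1)$ and $D=B(e_4,1)\subset\R^4$, so that $0\in\partial D$. We take $A_r(0)=re_4$ for $r\le1$. Put
$$
\lambda_1=e^2,\qquad\lambda_{k+1}=\lambda_ke^{1+\lambda_k},\qquad
n=\sum_{k\ge1}\lambda_k^{10}\,\delta_{\lambda_k^{-6}} .
$$
Then $\int r^2n(dr)=\sum_k\lambda_k^{-2}<\infty$. For $t\ge0$ we have $\frac13(t\wedge t^2)\le e^{-t}-1+t\le t\wedge t^2$. Hence $v=\sum_kv_k$, where
\begin{equation}\label{vk}
\tfrac13\big(\lambda_k^4\wedge\lambda_k^{-2}s\big)\le v_k(s)\le\lambda_k^4\wedge\lambda_k^{-2}s .
\end{equation}
For $s\ge\lambda_k^6$ this gives $\int_0^s\psi\ge c\lambda_k^4s^2$. So the interval $[\lambda_k^6,\lambda_{k+1}^6]$ contributes at most
$$
C\lambda_k^{-2}\log(\lambda_{k+1}/\lambda_k)=C(1+\lambda_k)\lambda_k^{-2}
$$
to the integral in \eqref{KO}. Thus \eqref{KO} holds.

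Write $r=|x|$. The function $h(x)=(2x_4-r^2)/r^4$ is a multiple of $K(x,0)$. In $D$ it satisfies
$$
0<h\le2r^{-3},\qquad \partial_rh=-3h/r-r^{-3}.
$$

\begin{lemma}\label{l:exist}
There is a positive solution $u$ that tends to $0$ at every point of $\partial D\setminus\{0\}$.
\end{lemma}

\begin{proof}
Define
$$
P_k(r)=\begin{cases}\lambda_k^2,&r\le1/\lambda_k,\\ \lambda_k^{-1}r^{-2},&r>1/\lambda_k,\end{cases}
\qquad P=\sum_kP_k,\qquad g(r)=\exp\int_r^\infty P(\rho)d\rho .
$$
We have $\int_0^\infty P_j=1+\lambda_j$. If $j\ge k$ and $r>1/\lambda_k$, then $\int_r^\infty P_j\le\lambda_k/\lambda_j$. Hence
\begin{equation}\label{gbound}
\log g(r)\le\sum_{j<k}(1+\lambda_j)+2=\log\lambda_k,\qquad r>1/\lambda_k .
\end{equation}

Let $s(x)=h(x)g(r)$. Since $g'\le0$, we have, in the sense of distributions,
$$
\Delta s=h\Big(g''-\frac3rg'\Big)-2r^{-3}g'\ \ge\ hg''=s(P^2-P')\ \ge\ s\sum_k(P_k^2-P_k').
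$$
For $r<1/\lambda_k$, \eqref{vk} gives $P_k^2=\lambda_k^4\ge v_k(s)$. For $r>1/\lambda_k$, \eqref{gbound} and \eqref{vk} give
$$
-P_k'=2\lambda_k^{-1}r^{-3}\ge\lambda_k^{-2}s\ge v_k(s).
$$
At $r=1/\lambda_k$ the function $P_k$ jumps downwards, which contributes a positive measure to $-P_k'$. So $s$ is a subsolution.

Let $u_j$ solve \eqref{eq} in $D\cap\{r>1/j\}$ with boundary values $s$. By comparison, $s\le u_j\le u_{j+1}$. Extended by zero, $u_j$ is a subsolution in $\{r>1/j\}$. By \eqref{KO} and the theorem of Keller and Osserman \cite{Ke,Os}, for each $\rho>0$ the functions $u_j$ with $j>2/\rho$ are uniformly bounded on $\{r\ge\rho\}$. They are subharmonic and vanish on $\partial D$ there, so they tend to zero at each point of $\partial D\setminus\{0\}$, uniformly in $j$. The limit $u=\lim_ju_j\ge s$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:counter}]
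Let $u$ be as in Lemma \ref{l:exist}. Suppose that $z\le u$ is a positive moderate solution, and let $H=K\mu$ be its least harmonic majorant. Along the $H$-spine, $z/H\to1$ by Lemma \ref{l:nec}, and $1/H$ has a finite limit by (S1). So $z(X_t)$ does not tend to $0$. By (S4), $\mu$ is concentrated at $0$. Thus $H=2\gamma h$ for some $\gamma>0$, and Lemma \ref{l:nec} gives
\begin{equation}\label{finite}
\int_0^\zeta v\big(\gamma h(X_t)\big)dt<\infty\qquad\Pi_o^h\text{-a.s.}
\end{equation}

Let $y_k=\lambda_k^{-2}e_4$ and $U_k=B(y_k,\frac34\lambda_k^{-2})$. These balls are disjoint. On $U_k$ we have $h\asymp\lambda_k^6$, so \eqref{vk} gives $v(\gamma h)\ge c_\gamma\lambda_k^4$ with $c_\gamma>0$ independent of $k$.

By Lemma \ref{l:hit}, for large $k$ the spine hits $B_{y_k}$ with probability at least $c$. By Brownian scaling and \eqref{tilt}, it then stays in $U_k$ for a time $\lambda_k^{-4}$ with conditional probability at least $c$. By Fatou's lemma, with positive probability this happens for infinitely many $k$. Each such $k$ contributes at least $c_\gamma$ to the integral in \eqref{finite}. This is a contradiction, and so $u^*=0$.
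\end{proof}

\end{document}
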